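\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\git}{/\!/}
\newcommand{\ham}{/\!\!/\!\!/}
\newcommand{\tM}{\widetilde M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Hamiltonian reductions of cotangent bundles]{A short proof of the Fu--Liu theorem on Hamiltonian reductions of cotangent bundles}
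\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group $G$ act on an irreducible non-singular affine variety $Y$. When the action is $2$-large, Fu and Liu proved that $T^*Y\ham G$ is a terminal symplectic variety, that it is the affine closure of $T^*(Y\git G)_{\reg}$, and that it is non-singular exactly when $Y\git G$ is. We give a short proof of this theorem. Two computations in local coordinates replace the Hamiltonian slice theorem, the isotropy stratification of the shell, Flenner's extension theorem and Namikawa's criterion for terminality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible normal variety is \emph{symplectic} in the sense of Beauville \cite{Bea} if its non-singular locus carries a symplectic form which has no poles on a resolution. Cotangent bundles supply candidates for such varieties in two ways. To a non-singular variety $U$ one attaches the \emph{affine closure} $\Spec\cO(T^*U)$ of $T^*U$. To a non-singular affine variety $Y$ acted on by a reductive group $G$ one attaches the \emph{Hamiltonian reduction}
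\[
T^*Y\ham G\coloneqq N\git G=\Spec\cO(N)^G,
\]
where the \emph{shell} $N$ is the zero scheme of the moment map $\mu\colon T^*Y\to\fg^*$. Fu and Liu compared the two constructions for $2$-large actions (Definition~\ref{defn.large}). The purpose of this note is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{FL}}]\label{thm.main}
Consider a $2$-large action of a reductive group $G$ on an irreducible non-singular affine variety $Y$. Put $Z=Y\git G$ and $M=T^*Y\ham G$.
\begin{enumerate}[label=\textup{(\thethm.\arabic*)},leftmargin=*]
\item\label{i.terminal} $M$ is a symplectic variety, and its singularities are terminal.
\item\label{i.closure} $M\cong\Spec\cO(T^*Z_{\reg})$. In particular, $M\cong T^*Z$ when $Z$ is non-singular.
\item\label{i.smooth} $M$ is non-singular if and only if $Z$ is.
\end{enumerate}
\end{thm}

For linear actions, results of the form \ref{i.terminal} go back to Herbig--Schwarz--Seaton \cite{HSS} and Bellamy--Schedler \cite{BS}. Those papers and \cite{FL} proceed by showing that the singular locus of $M$ has codimension at least four. In \cite{FL} this requires a Hamiltonian slice theorem, a dimension formula for the isotropy strata of $M$, and the estimates for fixed loci and normalizers of \cite[\S\,4.1]{HSS}. Flenner's theorem \cite{Fle} then extends the symplectic form, and Namikawa's criterion \cite[Corollary 1]{Nam} gives terminality. Both of these theorems rest on Hodge theory.

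We use none of these ingredients, and we do not need the codimension four estimate. The symplectic form of $M$ comes from the canonical form $\omega$ of $T^*Y$, which is regular everywhere, and every divisor on a resolution of $M$ is dominated by a divisor over $N$. This rules out poles. Moreover, $2$-largeness implies that $\omega$ has rank at most $\dim M-4$ on the part of $N$ lying over non-principal points of $Y$ (Lemma~\ref{lem.rank}). The extended form therefore degenerates along every exceptional divisor, which is terminality. Apart from standard algebraic geometry and the Frobenius theorem, we use only the basic facts on quotients recalled in \S\,\ref{ss.quotients}.

Several steps have precedents. The dimension count for the normality of $N$ and the deduction of \ref{i.closure} are those of \cite[Proposition 3.2]{HSS} and \cite[\S\,4.1]{FL}, and we reprove them. Lemma~\ref{lem.descent} is a standard ramification argument; compare Brion's descent theorem for invariant horizontal forms \cite[Theorem 1]{Bri}, the descent results of \cite{HJ}, and \cite[Lemma 2.3]{Bel} for proper generically \'etale maps. Jamet \cite[Remark 4.6]{Jam} uses the same normalized fibre product as we do to extend forms on the quotient of a non-singular variety with closed orbits and finite stabilizers. The idea of testing a discrepancy by the rank of the form on the divisor is Namikawa's \cite[\S\,1]{Nam}. Our contribution is to bound this rank directly on the shell, and to obtain both halves of \ref{i.terminal} from one lift.

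\section{Large actions and the shell}

The ground field is $\bC$. We fix a reductive group $G$, possibly disconnected, and an irreducible non-singular affine $G$-variety $Y$ with quotient $\pi\colon Y\to Z$. Set
\[
n=\dim Y,\qquad d=\dim G,\qquad m=n-d.
\]
An open subset of an irreducible variety is \emph{big} if its complement has codimension at least two.

\subsection{Quotients}\label{ss.quotients}

Let $X$ be an affine $G$-variety. The quotient map $X\to X\git G$ is surjective, and $X\git G$ is irreducible and normal if $X$ is. We need two further properties.
\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item\label{Q.base} For any morphism of varieties $B\to X\git G$, the projection $X\times_{X\git G}B\to B$ is a good quotient. In particular, it is a categorical quotient and maps closed $G$-stable subsets to closed subsets \cite[Chapter 1, \S\,2]{MFK}.
\item\label{Q.big} If $X$ is irreducible and normal, an open subset of $X\git G$ with big preimage is big. Indeed, a prime divisor of $X\git G$ is generically defined by one equation, so its preimage contains a divisor by surjectivity and Krull's principal ideal theorem.
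\end{enumerate}

There is a unique conjugacy class $(H)$ of subgroups of $G$ such that the closed orbits with stabilizer in $(H)$ form a dense open subset $Z_{\pr}\subset Z$ \cite[Chapter III]{Lun}. Put
\[
Y_{\pr}=\pi^{-1}(Z_{\pr}),\qquad Y_{(r)}=\{y\in Y\mid \dim G_y=r\}.
\]

\begin{defn}[\cite{Sch}]\label{defn.large}
The action is $k$-large if $H$ is finite, $\codim(Y\setminus Y_{\pr})\geq k$, and $\codim Y_{(r)}\geq r+k$ for $1\leq r\leq d$.
\end{defn}

From now on the action is $2$-large. Since $H$ is finite, Luna's description of the principal stratum \cite[Chapter III]{Lun} reads as follows.
\begin{enumerate}[label=(Q\arabic*),leftmargin=*,start=3]
\item\label{Q.Luna} $Z_{\pr}$ is non-singular of dimension $m$, and $Y_{\pr}\to Z_{\pr}$ is a smooth morphism whose fibres are orbits isomorphic to $G/H$.
\end{enumerate}

\subsection{The shell}

Let $p\colon T^*Y\to Y$ be the projection and $\omega$ the canonical symplectic form. On $T_y^*Y$, the moment map is the transpose of the infinitesimal action $\fg\to T_yY$. Hence the fibre of $N$ over $y$ is the annihilator of $T_y(Gy)$. Let $N^\circ$ be the open subscheme $N\cap p^{-1}(Y_{\pr})$ of $N$.

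\begin{lem}\label{lem.rank}
The set $N\setminus N^\circ$ is a finite union of non-singular locally closed subvarieties $N_S\subset T^*Y$ satisfying
\[
\dim N_S\leq n+m-2\qquad\text{and}\qquad \rank(\omega|_{N_S})\leq 2m-4.
\]
\end{lem}

\begin{proof}
By repeatedly removing singular loci, partition each $Y_{(r)}\setminus Y_{\pr}$, $0\leq r\leq d$, into finitely many irreducible non-singular locally closed subvarieties $S$ stable under the identity component $G^0$. Give $N_S=N\cap p^{-1}(S)$ its reduced structure. Definition~\ref{defn.large} yields $\dim S\leq n-r-2$, also for $r=0$. The $G^0$-orbits in $S$ all have dimension $d-r$, so they form a foliation of $S$ of codimension
\[
c=\dim S-(d-r)\leq m-2.
\]

By the Frobenius theorem, near any point of $S$ there are holomorphic coordinates $y_1,\dots,y_n$ on $Y$ in which $S$ is given by $y_i=0$ for $i>\dim S$, and the tangent spaces to the orbits in $S$ are spanned by the $\partial/\partial y_i$ with $c<i\leq\dim S$. Let $\eta_1,\dots,\eta_n$ be the dual fibre coordinates, so that $\omega=\sum_i d\eta_i\wedge dy_i$. The equations of $N_S$ are
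\[
\eta_i=0\quad(c<i\leq\dim S),\qquad y_i=0\quad(\dim S<i\leq n).
\]
Thus $N_S$ is non-singular of dimension $n+c$, and $\omega|_{N_S}=\sum_{i\leq c}d\eta_i\wedge dy_i$ has rank $2c$.
\end{proof}

Let $q\colon N\to M$ be the quotient map and $\bar p\colon M\to Z$ the morphism induced by $p$. Put $M^\circ=\bar p^{\,-1}(Z_{\pr})$, so that $q^{-1}(M^\circ)=N^\circ$.

\begin{prop}[{cf.\ \cite[\S\,4.1]{FL}}]\label{prop.open}
The schemes $N$ and $M$ are irreducible normal varieties. The open subset $M^\circ$ is big and isomorphic to $T^*Z_{\pr}$, and its canonical symplectic form $\sigma$ satisfies $q^*\sigma=\omega|_{N^\circ}$.
\end{prop}

\begin{proof}
By \ref{Q.Luna}, we have an exact sequence of $G$-equivariant vector bundles
\[
0\longrightarrow Y_{\pr}\times_{Z_{\pr}}T^*Z_{\pr}\longrightarrow T^*Y_{\pr}\xrightarrow{\ (p,\mu)\ }Y_{\pr}\times\fg^*\longrightarrow0,
\]
whose first map is $(y,\alpha)\mapsto\alpha\circ d_y\pi$. So $N^\circ=Y_{\pr}\times_{Z_{\pr}}T^*Z_{\pr}$ as schemes, and $N^\circ$ is irreducible and non-singular of dimension $n+m$.

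Since $N$ is defined by $d$ equations in $T^*Y$, all its components have dimension at least $2n-d=n+m$. By Lemma~\ref{lem.rank}, $N$ is therefore irreducible and $N^\circ$ is big. Thus $N$ is a complete intersection which is non-singular in codimension one, and it is normal by Serre's criterion. It follows that $M$ is irreducible and normal, and $M^\circ$ is big by \ref{Q.big}.

By \ref{Q.base}, both $N^\circ\to M^\circ$ and the projection $N^\circ\to T^*Z_{\pr}$ are categorical quotients. This identifies $M^\circ$ with $T^*Z_{\pr}$. The Liouville forms of $T^*Y$ and $T^*Z_{\pr}$ have the same pull-back to $N^\circ$, since both send a tangent vector $v$ at $(y,\alpha)$ to $\alpha(d\pi(dp(v)))$. Differentiating gives $q^*\sigma=\omega|_{N^\circ}$.
\end{proof}

\section{Singularities of the Hamiltonian reduction}

\subsection{Descent of regularity}

The morphism in the next lemma need not be proper.

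\begin{lem}\label{lem.descent}
Let $f\colon W\to V$ be a surjective morphism of irreducible varieties, with $W$ normal and $V$ non-singular. Then every prime divisor $E\subset V$ is dominated by a prime divisor $F\subset W$. Moreover, a rational $2$-form $\tau$ on $V$ is regular if $f^*\tau$ is regular on $W_{\reg}$.
\end{lem}

\begin{proof}
The set $f^{-1}(E)$ is the support of an effective Cartier divisor and maps onto $E$, so one of its components $F$ dominates $E$.

It remains to show that $\tau$ has no pole along $E$. Let $w$ be a general point of $F$. Then $W$ and $F$ are non-singular at $w$, $E$ is non-singular at $f(w)$, and $F\to E$ is a submersion at $w$. Choose holomorphic coordinates $t,z_1,\dots,z_l$ at $f(w)$ with $E=\{t=0\}$. After extracting a root of a unit, we have $f^*t=s^e$, where $e\geq1$ and $s$ is a reduced local equation of $F$. The functions $s,f^*z_1,\dots,f^*z_l$ are part of a coordinate system at $w$. Write
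\[
\tau=\sum_i a_i\,dt\wedge dz_i+\sum_{i<j}b_{ij}\,dz_i\wedge dz_j.
\]
In this coordinate system, the coefficients of $f^*\tau$ are $es^{e-1}f^*a_i$ and $f^*b_{ij}$. They are regular along $F$, so
\[
e\ord_E(a_i)+e-1\geq0\qquad\text{and}\qquad e\ord_E(b_{ij})\geq0.
\]
As orders are integers, $\ord_E(a_i)\geq0$ and $\ord_E(b_{ij})\geq0$.
\end{proof}

\subsection{Proof of the main theorem}

Recall that a normal variety with Cartier canonical divisor is \emph{terminal} if all exceptional divisors of a resolution have positive discrepancy. This condition and Beauville's may both be checked on a single resolution; see \cite[\S\,2.3]{KM} and \cite[\S\,1]{Bea}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
We begin with \ref{i.terminal}. By Proposition~\ref{prop.open}, $M$ is normal of dimension $2m$ and $M^\circ$ is big. Hence $\sigma$ extends to a closed $2$-form on $M_{\reg}$. The divisor of zeros of $\sigma^m$ misses $M^\circ$, so it is empty. Thus $\sigma$ is symplectic on $M_{\reg}$, and $\sigma^m$ trivializes $K_M$.

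Let $\rho\colon\tM\to M$ be a resolution which is an isomorphism over $M_{\reg}$, and view $\sigma$ as a rational form on $\tM$. The part of $N\times_M\tM$ lying over $M^\circ$ is a copy of $N^\circ$. Its closure is irreducible and $G$-stable. By \ref{Q.base}, the image of this closure in $\tM$ is closed; being dense, it is all of $\tM$. Let $W$ be the normalization of the closure. We obtain a commutative diagram with $f$ surjective:
\[
\begin{tikzcd}[row sep=large,column sep=large]
W \arrow[r,"g"] \arrow[d,two heads,"f"'] & N \arrow[r,hook] \arrow[d,"q"] & T^*Y\\
\tM \arrow[r,"\rho"] & M. &
\end{tikzcd}
\]
By Proposition~\ref{prop.open}, the equality
\begin{equation}\label{eq.forms}
f^*\sigma=g^*\omega
\end{equation}
holds on the dense open subset $N^\circ\subset W$, and hence as rational forms on $W$. Its right-hand side is regular on $W_{\reg}$. By Lemma~\ref{lem.descent}, $\sigma$ is regular on $\tM$, so $M$ is a symplectic variety.

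Now let $E\subset\tM$ be an exceptional prime divisor, and let $F\subset W$ be a prime divisor dominating it. As $\rho(E)$ misses $M^\circ$, we have $g(F)\subset N\setminus N^\circ$. So there is a dense open subset $F'\subset F_{\reg}\cap W_{\reg}$ which $g$ maps into one of the varieties $N_S$ of Lemma~\ref{lem.rank}, and which $f$ maps submersively into $E_{\reg}$. Restricting \eqref{eq.forms} to $F'$ shows that, at a general point of $E$,
\begin{equation}\label{eq.rank}
\rank(\sigma|_E)\leq\rank(\omega|_{N_S})\leq2m-4.
\end{equation}
But a non-degenerate alternating form in dimension $2m$ has rank $2m-2$ on every hyperplane. Hence $\sigma^m$ vanishes along $E$. Its order of vanishing is the discrepancy of $E$, so $M$ is terminal.

For \ref{i.closure}, note that $Z_{\pr}$ is big in $Z$ by \ref{Q.big}. So $M^\circ=T^*Z_{\pr}$ is big in each of the normal varieties $M$ and $T^*Z_{\reg}$, and
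\[
\cO(M)=\cO(T^*Z_{\pr})=\cO(T^*Z_{\reg}).
\]
If $Z$ is non-singular, then $T^*Z$ is affine, and therefore $M\cong T^*Z$.

This also gives one implication of \ref{i.smooth}. For the other, the zero section $Y\to N$ induces a morphism $\iota\colon Z\to M$ with $\bar p\circ\iota=\mathrm{id}_Z$. Suppose that $M$ is non-singular, and let $I$ be a square-zero ideal in a $\bC$-algebra $A$. Given $u\colon\Spec(A/I)\to Z$, the morphism $\iota\circ u$ extends to some $v\colon\Spec A\to M$, and then $\bar p\circ v$ extends $u$. By the infinitesimal lifting criterion, $Z$ is non-singular.
\end{proof}

\subsection{Discrepancies and an example}

\begin{rem}\label{rem.discrepancy}
If the action is $k$-large with $k\geq2$, the same proof shows that every exceptional divisor $E$ of $\rho$ has discrepancy at least $k-1$. Indeed, $c\leq m-k$ in Lemma~\ref{lem.rank}, so the bound in \eqref{eq.rank} becomes $2(m-k)$. In coordinates $(t,z)$ at a general point of $E=\{t=0\}$, write $\sigma=dt\wedge\alpha+\beta+t\gamma$, where $\beta=\sigma|_E$ and $\alpha,\gamma$ do not involve $dt$. Since $\beta^{m-k+1}=0$, the form
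\[
\sigma^m=m\,dt\wedge\alpha\wedge(\beta+t\gamma)^{m-1}
\]
is divisible by $t^{k-1}$.
\end{rem}

\begin{example}
The action of $G=\{\pm1\}$ on $Y=\bC^k$ is $k$-large, and $M=\bC^{2k}/\{\pm1\}$. Blowing up the vertex gives a resolution whose exceptional divisor has discrepancy $k-1$. So the bound of Remark~\ref{rem.discrepancy} is attained, and the case $k=1$ shows that terminality can fail for $1$-large actions.
\end{example}

\end{document}
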